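# Indecomposable unimodular lattices over totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every totally real number field and every rank $n\ge3$, we decide whether an indecomposable definite unimodular lattice exists. Over $\mathbb Q$ this is a problem of Erdős and Ko. Over all other fields together there are exactly nine exceptions. As an application, we determine which powers $X^n$, $n\geq3$, of a principally polarized abelian variety with maximal real multiplication carry an indecomposable principal polarization.

## 1. Introduction

Throughout, $K$ is a totally real field of degree $d$, with discriminant $\Delta$ and ring of integers $\mathcal O$. A *lattice* is a finitely generated torsion-free $\mathcal O$-module with a totally positive definite symmetric pairing $x\cdot y\in\mathcal O$. It is *unimodular* if it equals its dual, and *indecomposable* if it is not an orthogonal sum of two nonzero lattices. We call $x^2=x\cdot x$ the *norm* of $x$. We write $[a]$ for $\mathcal Oe$ with $e^2=a$, and $I_n$ for the lattice with orthonormal basis $e_1,\dots,e_n$.

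**Definition 1.1.** The pair $(K,n)$ is *exceptional* if every unimodular lattice of rank $n$ over $K$ is decomposable.

By Erdős–Ko [3] and Kneser [4], the pair $(\mathbb Q,n)$ is exceptional precisely for $n=2,\dots,7,9,10,11,13$. Over $\mathbb Q$, O'Meara [7] went on to treat arbitrary determinants, and Watson [15] found an indecomposable lattice in every genus of rank at least $14$.

Particular real quadratic fields have been studied by Dzewas [2], Takada [12], Scharlau [9], Zhu and others. Peters [8] determined the fields for which $I_3$ is alone in its genus. Our main theorem treats all fields at once.

**Theorem 1.2** (see §4.3). *Let $K\ne\mathbb Q$ and $n\ge3$. Then $(K,n)$ is exceptional if and only if it appears in Table 1.*

| $K$ | $\mathbb Q(\sqrt5)$ | $\mathbb Q(\sqrt2)$ | $\mathbb Q(\sqrt3)$ | $\mathbb Q(\sqrt6)$ | cubic | cubic | cubic |
|---|---|---|---|---|---|---|---|
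| $\Delta$ | 5 | 8 | 12 | 24 | 49 | 148 | 169 |
| $n$ | 3, 5 | 3, 5 | 3 | 3 | 3 | 3 | 3 |

*Table 1. The exceptional pairs with $K\neq\mathbb Q$ and $n\geq 3$.*

Several entries can be extracted from the earlier classifications. The main content of the theorem is that the table is complete.

**Addendum 1.3** (see §4.3). *In all other cases of Theorem 1.2, the indecomposable lattice can be chosen free, with a Gram matrix of determinant $1$.*

**Remark 1.4.** We do not settle rank $2$, which contains a class number one problem. For the fields considered in §3.3, the pair $(K,2)$ is exceptional exactly when $K(\sqrt{-1})/K$ has relative class number $1$.

Unimodular forms describe principal polarizations on powers of an abelian variety; see Lange [5] for elliptic curves.

**Corollary 1.5** (see §4.3). *Let $X$ be a principally polarized abelian variety over an algebraically closed field, with $\operatorname{End}(X)=\mathcal O$ and $K\neq\mathbb Q$. For $n\ge3$, the variety $X^n$ has an indecomposable principal polarization if and only if $(K,n)$ is not in Table 1.*

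### 1.1. Contents of the paper

Section 2 gives a criterion for a Kneser neighbor to be indecomposable. Section 3 deals with rank $3$, where the criterion leaves one infinite family of fields, which we handle by comparing masses. Section 4 treats the higher ranks and completes the proofs.

## 2. Neighbors

We fix notation in §2.1, prove the criterion in §2.2, and construct quaternary lattices in §2.3.

### 2.1. Components and neighbors

A lattice is uniquely an orthogonal sum of indecomposable sublattices, its *components* [6, 105:1]. An orthogonal projection that preserves the lattice therefore projects onto a sum of components. A vector of norm $1$ generates a component.

The conjugates of a totally positive algebraic integer $\alpha$ have mean at least $1$, with equality only for $\alpha=1$. By Siegel [10], the mean exceeds $3/2$ unless $\alpha\in\{1,(3\pm\sqrt5)/2\}$. In particular, a *root*, meaning a vector of norm $2$, either lies in one component or is a sum of two orthogonal vectors of norm $1$.

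Let $L$ be unimodular, let $\mathfrak p$ be a prime, and fix $\varpi\in\mathfrak p\setminus\mathfrak p^2$. A vector $v\in L\setminus\mathfrak pL$ is *singular* if $v^2\in\mathfrak p^2$. It defines a unimodular lattice $L'$, the *neighbor* of $L$ along $v$ [4]:
$$L_v=\{x\in L: x\cdot v\in\mathfrak p\},\qquad L'=L_v+\mathfrak p^{-1}v .$$
We have $L\cap L'=L_v\supseteq\mathfrak pL+\mathfrak pL'$. We say that $v$ has *full support* if its projection to each component $C$ lies outside $\mathfrak pC$. If $\mathfrak p\mid2$, then $x^2 \bmod \mathfrak p^2$ depends only on $x \bmod \mathfrak pL$.

**Lemma 2.1** (cf. [4]). *Two unimodular lattices $L,L^*$ on one space which agree away from $\mathfrak p$ are joined by a chain of neighbors at $\mathfrak p$.*

*Proof.* If $L\ne L^*$, choose $y\in L^*\setminus L$ with $\mathfrak py\subseteq L$. The neighbor along $\varpi y$ contains both $L\cap L^*$ and $y$. Now use induction on the index of $L\cap L^*$ in $L^*$. ∎

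### 2.2. The criterion

**Proposition 2.2.** *Let $\mathfrak p\mid2$, and let $v$ be singular with full support. Suppose that an orthogonal projection $\pi\ne0,1$ preserves $L'$. Given $e\in L$ of norm $1$, put $u=e-2\pi e$. Then $u^2=1$, $u\neq\pm e$ and $e-u\in L'$. Moreover:*

(a) *If $u\notin L$, then $(2)=\mathfrak p$, and $2u\equiv\mu v \bmod 2L$ for some $\mu\notin\mathfrak p$.*

(b) *If $u\in L$, then $u\cdot v\equiv e\cdot v \bmod\mathfrak p$, and either $(2)=\mathfrak p$, or $(2)=\mathfrak p^2$ and $L\cong I_2$.*

*Proof.* The map $1-2\pi$ is an isometry and $2e\in L'$, so $u^2=1$ and $e-u\in L'$. Full support gives $e\cdot v\notin\mathfrak p$. Hence $L=L_v+\mathcal Oe$, and
$$x\cdot e\notin\mathcal O\quad\text{for all }x\in(L+L')\setminus L.\tag{1}$$

Suppose $\pi e=0$. By (1) we have $\pi L'\subseteq L$, and therefore $\pi L\subseteq L$. Thus $\pi$ projects onto a sum of components of $L$. Since $\mathfrak p^{-1}\pi v\subseteq L$, this contradicts full support. The same argument applies to $1-\pi$, so $u\ne\pm e$.

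(a) If $\mathfrak p^2\mid2$, then $2\pi e\in2\mathfrak p^{-1}L'\subseteq L$. So $\mathfrak p$ is unramified. The algebraic integer $t=2u\cdot e$ lies outside $\mathfrak p$ by (1), and it lies in every other prime above $2$.

All conjugates of $t$ are in $[-2,2]$, so Kronecker's theorem gives $t=\zeta+\zeta^{-1}$ for a root of unity $\zeta$. If the order of $\zeta$ is a power of $2$, then $t$ lies in every prime above $2$, and otherwise it lies in none. Hence $\mathfrak p$ is the only prime above $2$. The congruence follows from $u\in L+\frac12\mathcal Ov$.

(b) The congruence holds because $e-u\in L\cap L'=L_v$. We have $L=\mathcal Oe\oplus\mathcal Ou\oplus N$, and $\pi$ preserves both $Ke+Ku$ and $KN$. If $N\ne0$, choose $m\in N$ with $e+m\in L_v$. Then $\frac12=\pi(e+m)\cdot e\in\mathfrak p^{-1}$. If $N=0$, then $\frac12=\pi e\cdot e\in\mathfrak p^{-2}$. ∎

**Corollary 2.3.** *Suppose that $2$ is not inert, that $\mathfrak p\mid2$, and that $L$ represents $1$. The neighbor along a singular vector with full support is indecomposable, except possibly when $L\cong I_2$ and $(2)=\mathfrak p^2$.* ∎

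**Corollary 2.4.** *Suppose that $2$ is inert, and let $L'$ be a neighbor of $I_n$ at $2$ along a singular vector with full support.*

(a) *If $n\ge5$, then $L'$ is indecomposable.*

(b) *If $n=3$ and $L'$ is decomposable, then $\sqrt5\in K$, and some vector of $L'\setminus I_3$ has coordinates in $\mathbb Q(\sqrt5)$.*

*Proof.* Suppose that $\pi\neq0,1$ preserves $L'$, and put $u_i=e_i-2\pi e_i$. If $u_i\notin I_n$, then Proposition 2.2(a) shows that $2u_i$ has $n$ nonzero integral coordinates, whose squares sum to $4$.

(a) This is impossible for $n\geq5$. So $1-2\pi$ interchanges the lines $Ke_i$ in pairs, say $u_1=\pm e_2$ and $u_3=\pm e_4$. Choose $c$ with $e_1+ce_3\in L_v$. Then $\pi(e_1+ce_3)\in L'$ has first coordinate $\frac12$ and fifth coordinate $0$, contradicting (1).

(b) Three lines cannot be interchanged in pairs, so some $u_i\notin I_3$. The coordinates of $2u_i$ are nonzero modulo $2$ and have sum zero modulo $2$. They are therefore pairwise incongruent, and at most one of their squares is $1$. By Siegel's bound, all three squares lie in $\{1,(3\pm\sqrt5)/2\}$. Take the vector $e_i-u_i$. ∎

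### 2.3. Quaternary lattices

For $\lambda\in\mathcal O$, put $w=\frac12(1,1,1,1)+\lambda e_1$ and
$$M(\lambda)=\Big\{x\in I_4:\sum x_i\in2\mathcal O\Big\}+\mathcal Ow .$$
This lattice is unimodular, and $w^2=1+\lambda+\lambda^2$.

**Lemma 2.5.** *If $\lambda\not\equiv0,1 \bmod 2$, then $M(\lambda)$ is indecomposable.*

*Proof.* Let $x\in M(\lambda)$ have norm $1$. Since $\pm e_i\notin M(\lambda)$, the coordinates of $2x$ are all congruent to one nonzero class modulo $2$. Their squares sum to $4$, so they equal $\pm1$. Now $x\cdot w\in\mathcal O$ forces $\lambda\equiv0,1\bmod 2$.

Hence no such $x$ exists, and each root lies in one component. The roots $\pm e_i\pm e_j$ form a connected system of rank $4$, so there is only one component. ∎

## 3. Ternary lattices

In §§3.1–3.4 we show that an exceptional pair $(K,3)$ with $K\neq\mathbb Q$ belongs to Table 1. The converse is proved in §3.5. We write $\mathbf 1=e_1+e_2+e_3$, and $A_2$ for the lattice generated by $e_1-e_2$ and $e_2-e_3$.

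### 3.1. The prime 3

**Proposition 3.1.** *Suppose that $(K,3)$ is exceptional.*

(a) *There is a prime $\mathfrak q$ with $(3)=\mathfrak q$ or $(3)=\mathfrak q^2$.*

(b) *A unimodular lattice $P$ of rank $1$ with $P_{\mathfrak q}\cong[1]$ is isometric to $[1]$.*

(c) *If $(3)=\mathfrak q$, then $[1]$ is the only unimodular lattice of rank $1$.*

*Proof.* Let $L$ be a ternary unimodular lattice containing $A_2$, so that $L$ is decomposable. If each generator of $A_2$ lies in a component, then both lie in the same one, and $A_2^\perp\cap L$ is unimodular. Otherwise one generator is a difference $f_1-f_2$ of vectors of norm $1$. The other has product $-1$ with it, so it also splits and involves a third vector of norm $1$. In that case $L$ has an orthonormal basis with $f_i-f_j=e_i-e_j$.

(a) Let $\mathfrak q\mid3$, and let $L$ be the neighbor of $I_3$ along a singular vector congruent to $\mathbf 1$. It contains $A_2$, and $A_2^\perp\cap L$ is $\mathcal O\mathbf 1$ or $\mathfrak q^{-1}\mathbf 1$. In the first alternative above, we get $(3)=\mathfrak q^2$. In the second, $f_i\neq e_i$ forces $f_i=e_i-\frac23\mathbf 1$, so $(3)=\mathfrak q$.

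(b) The lattice $A_2\oplus(P\otimes[3])$ is unimodular away from $\mathfrak q$. At $\mathfrak q$ it is isometric to $A_2\oplus\mathcal O\mathbf 1\subseteq I_3$. It therefore has a unimodular overlattice $L$ in which $A_2^\perp=P\otimes[3]$. This complement is not unimodular, so $L\cong I_3$ and $P\cong\bigwedge^3L\cong[1]$.

(c) Let $\epsilon$ be the norm of a nonzero vector of $P$. It is totally positive and has even valuation everywhere. So the Hilbert symbol $(\epsilon,-3)$ is trivial away from $\mathfrak q$, and by reciprocity also at $\mathfrak q$. As $-3$ is a uniformizer, $\epsilon$ is a square at $\mathfrak q$. Apply (b). ∎

### 3.2. The prime 2

Let $\mathfrak p\mid2$ be unramified. A singular vector of $I_3$ is congruent to some $(x,y,x+y)$, of norm $2(x^2+xy+y^2)$. Therefore:

$(*)$ *If the residue degree of $\mathfrak p$ is odd, then $I_3$ has no singular vector. If it is even, then $I_3$ has one with full support.*

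**Proposition 3.2.** *If $K\neq\mathbb Q$ and $(K,3)$ is exceptional, then either $\Delta\in\{5,8,12,24,148\}$, or $d$ is odd and $2$ is inert.*

*Proof.* When $2$ is not inert, Corollary 2.3 gives the following.

$(**)$ *No ternary unimodular lattice representing $1$ has a singular vector with full support at a prime $\mathfrak p\mid 2$. In particular, no indecomposable binary unimodular lattice represents $-1$ modulo $\mathfrak p^2$.*

*Case 1: there are two primes $\mathfrak p\ne\mathfrak p'$ above $2$.* If $(3)=\mathfrak q^2$, put $B=[1]\oplus\mathfrak q^{-1}[3]$. If $\mathfrak p$ and $\mathfrak p'$ are both ramified, put $B=I_2$. Either way, $B$ has an indecomposable neighbor at $\mathfrak p$ by Corollary 2.3. This neighbor still represents $-1$ modulo $\mathfrak p'^2$, contrary to $(**)$.

We may thus assume that $(3)=\mathfrak q$ and that $\mathfrak p$ is unramified. Its residue degree is odd, by $(*)$ and $(**)$. At $\mathfrak p'$ the Hilbert symbol is nontrivial on units, so both ternary spaces of determinant $1$ contain unimodular lattices. By the existence theorem for forms with given local invariants [6, 72:1], there is a unimodular lattice $L$ with $L_{\mathfrak p}\cong\langle1,-1,-1\rangle$.

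By $(*)$, we have $L\not\cong I_3$. Proposition 3.1(c) then gives $L=\mathcal Oe\oplus M$ with $e^2=1$ and $M$ indecomposable. By $(**)$, the vector $e$ is orthogonal modulo $\mathfrak p$ to the singular vectors $(1,1,0)$ and $(1,0,1)$. Hence $e\equiv(c,c,c)\bmod\mathfrak p$ for some $c$, and $1\equiv-c^2\bmod\mathfrak p^2$. This is impossible at an unramified prime.

*Case 2: $(2)$ is a proper power of a prime $\mathfrak p$.* A vector of $I_3\setminus\mathfrak pI_3$ is singular exactly when its coordinates sum to zero modulo $\mathfrak p$. So $(**)$ gives $\mathcal O/\mathfrak p=\mathbb F_2$, and $(2)=\mathfrak p^d$.

If $d\ge4$, the neighbor of $I_2$ along $v=(1+\varpi,1)$ is indecomposable, and $(v/\varpi)^2\equiv-1\bmod\mathfrak p^2$. This contradicts $(**)$.

If $d=3$, then $3$ is inert by Proposition 3.1(a). Every lattice in the genus of $I_3$ therefore has the form $\mathcal Oe\oplus M$ with $e^2=1$. Identify its completion at $\mathfrak p$ with that of $I_3$. For integral $y$,
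$$(\mathbf 1+\varpi y)^2-1\equiv2+\varpi^2(y_1+y_2+y_3)^2\not\equiv0\bmod\mathfrak p^4 .$$
Thus $e\not\equiv\mathbf 1\bmod\mathfrak p$, and some singular vector is not orthogonal to $e$ modulo $\mathfrak p$. By $(**)$, the lattice $M$ is decomposable, so $M\cong I_2$.

Hence $I_3$ is alone in its genus. By Peters [8], this happens exactly for $\Delta\in\{1,5,8,17,49,148\}$. Since $K$ is cubic and $2$ ramifies, $\Delta=148$.

If $d=2$ and $(3)=\mathfrak q$, then $\mathfrak p^{-1}[2]\cong[1]$. If $d=2$ and $(3)=\mathfrak q^2$, then one of $\mathfrak p^{-1}[2]$, $\mathfrak q^{-1}[3]$ and their tensor product is isometric to $[1]$ at $\mathfrak q$, hence globally by Proposition 3.1(b). So one of $2,3,6$ is a square in $K$, and $\Delta\in\{8,12,24\}$.

*Case 3: $2$ is inert and $d$ is even.* By $(*)$ and Corollary 2.4(b), the field $K$ contains $\phi=(1+\sqrt5)/2$. Suppose $d>2$. Put $v_0=(1,\phi,1-\phi)$, and choose $\lambda\in\mathcal O$ whose residue modulo $2$ is not in $\mathbb F_4$. The vector $v=v_0+2\lambda e_1$ is singular with full support.

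Let $x$ be the vector supplied by Corollary 2.4(b). Then $x\cdot v_0+2x_1\lambda=x\cdot v\in2\mathcal O$. Here $x\cdot v_0$ and $2x_1$ lie in $\mathbb Z[\phi]$, and $2x_1\not\equiv0\bmod2$ by (1). This contradicts the choice of $\lambda$. Hence $\Delta=5$. ∎

### 3.3. Comparison of masses

In this subsection we assume that $d$ is odd, that $2$ and $3$ are inert, and that $[1]$ is the only unimodular lattice of rank $1$. By Proposition 3.1, this covers the case left open by Proposition 3.2.

Hilbert reciprocity shows that every unimodular lattice of rank $n$ lies on the space of $I_n$. For $n\le3$, Lemma 2.1 and $(*)$ then show that it belongs to the genus of $I_n$.

Let $m_n=\sum1/|\operatorname{Aut}L|$ be the mass of this genus. Let $\chi$ be the character of $K(\sqrt{-1})/K$, and let $h^-$ be the relative class number. The mass formula reads
$$m_2=\frac{\Delta^{1/2}L(1,\chi)}{2\pi^d}=\frac{L(0,\chi)}{2^{d+1}}=\frac{h^-}{8},\qquad m_3=\frac{(2^d-1)\Delta^{3/2}\zeta_K(2)}{2(2\pi)^{2d}}=\frac{(2^d-1)|\zeta_K(-1)|}{2^{d+1}}.\tag{2}$$
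The first formula is the relative class number formula for the maximal order $\mathcal O[\sqrt{-1}]$. The second is Eichler's mass formula [14, Ch. 26]: the classes in the genus of $I_3$ correspond to the types of maximal orders in the quaternion algebra ramified at $2$ and at the real places.

The next lemma adapts the mass comparison used over $\mathbb Q$ in [1, §2.1].

**Lemma 3.3.** *The pair $(K,3)$ is exceptional if and only if $m_3=\frac12m_2-\frac1{24}$.*

*Proof.* The decomposable classes are $I_3$ and the lattices $[1]\oplus M$ with $M\not\cong I_2$. Their total mass is $\frac1{48}+\frac12(m_2-\frac18)$. ∎

**Proposition 3.4.** *If $(K,3)$ is exceptional, then*
$$\Delta^{3/4}\le\frac{2^{d-1}}{2^d-1}\cdot6.83^d.\tag{3}$$

*Proof.* Lemma 3.3 and (2) give
$$2\le\frac{m_2}{m_3}=\frac{2^d}{2^d-1}\cdot\frac{(2\pi)^d}{\Delta}\cdot\frac{L(1,\chi)}{\zeta_K(2)} .$$
The completed function $(4^d\Delta/\pi^d)^{s/2}\,\Gamma(\frac{s+1}2)^dL(s,\chi)$ is increasing for $s\ge1$, by its Hadamard product (cf. [11]). Hence
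$$L(1,\chi)\le\Delta^{1/4}\big((4/\pi)^{1/4}\Gamma(5/4)\big)^dL(\tfrac32,\chi)\le0.963^d\Delta^{1/4}L(\tfrac32,\chi).$$

Consider the Euler factor of $L(\frac32,\chi)/\zeta_K(2)$ at a prime of norm $N$. It is less than $1$ unless $N\equiv1\bmod4$. In that case it equals $(1-N^{-2})/(1-N^{-3/2})$, which decreases with $N$.

At most $d$ such primes lie above a rational prime $p\equiv1\bmod4$, at most $d/2$ lie above $p\equiv3\bmod 4$, and none lies above $3$. Let $\chi_4$ be the nontrivial character modulo $4$. Keeping the numerators only for $p=5,13,17$, we obtain
$$\Big(\frac{L(\frac32,\chi)}{\zeta_K(2)}\Big)^{1/d}\le\frac{24}{25}\cdot\frac{168}{169}\cdot\frac{288}{289}\cdot\Big(\frac{26}{27}(1-2^{-3/2})\,\zeta(\tfrac32)L(\tfrac32,\chi_4)\Big)^{1/2}<1.128 .$$
Here we used $\zeta(\frac32)<2.6124$ and $L(\frac32,\chi_4)<0.8646$. Finally, $2\pi\cdot0.963\cdot1.128<6.83$. ∎

**Lemma 3.5.** *If $(K,3)$ is exceptional, then every prime $\mathfrak l$ of norm $N\mathfrak l\equiv1,3\bmod8$ satisfies $N\mathfrak l\ge8^{d/2}$.*

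*Proof.* Choose $\gamma$ with $\gamma^2\equiv-2\bmod\mathfrak l^2$. The neighbor $L'$ of $I_3$ along $(1,1,\gamma)$ is preserved by the exchange of $e_1$ and $e_2$. Being decomposable, it contains one or three pairs $\pm u$ of norm $1$, so the exchange preserves one pair.

Since $\sqrt2\notin K$, this pair has the form $u=(x,x,z)$, with $x,z\in\mathfrak l^{-1}$ and $2x^2+z^2=1$. We have $x\ne0$ because $e_3\notin L'$. At the inert prime $2$, the equation gives $z\equiv1\bmod2$, then $z^2\equiv1\bmod4$, and then $x\equiv0\bmod2$. Hence
$$2^d/N\mathfrak l\le|N_{K/\mathbb Q}(x)|\le2^{-d/2}.\qquad∎$$

### 3.4. Enumeration

**Proposition 3.6.** *If $K\neq\mathbb Q$ is as in §3.3 and $(K,3)$ is exceptional, then $\Delta\in\{49,169\}$.*

*Proof.* Inequality (3) gives the following bounds.

| $d$ | 3 | 5 | 7 | 9 | $\geq 11$ |
|---|---|---|---|---|---|
| bound | $\Delta<1040$ | $\Delta<152000$ | $\Delta<2.47\cdot10^7$ | $\Delta^{1/d}<11.8$ | $\Delta^{1/d}<13$ |

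Since $2$ and $3$ are inert and $d$ is odd, Stickelberger's parity theorem also gives $\Delta\equiv1\bmod24$.

Voight [13] enumerated all totally real fields with $\Delta^{1/d}\le14$. None has $d\geq 11$, and those with $d=9$ have $\Delta^{1/d}>12.8$. The fields in his list which meet our conditions have $\Delta\in\{49,169,961\}$ or appear in Table 2.

For $\Delta=961$, the prime $2$ splits. Each field in Table 2 has a prime $\mathfrak l$ excluded by Lemma 3.5. ∎

| $\Delta$ | $N\mathfrak l$ | reason ($f$ is a defining polynomial) |
|---|---|---|
| 361 | 19 | 19 ramifies |
| 697 | 17 | 17 ramifies |
| 985 | 17 | $f=x^3-x^2-6x+1$, $f(-3)=-17$ |
| 14641 | 11 | 11 is totally ramified |
| 24217 | 17 | $f=x^5-5x^3-x^2+3x+1$, $f(-4)=-17\cdot43$ |
| 38569 | 17 | $f=x^5-5x^3+4x-1$, $f(3)=7\cdot17$ |
| 101833 | 11 | $f=x^5-x^4-5x^3+5x^2+2x-1$, $f(3)=7\cdot11$ |
| 20134393 | 547 | $f=x^7-x^6-6x^5+4x^4+10x^3-4x^2-4x+1$, $f(3)=547$ |

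*Table 2. Fields excluded by Lemma 3.5.*

### 3.5. The exceptional fields

**Proposition 3.7.** *The pair $(K,3)$ is exceptional for every field in Table 1.*

*Proof.* The fields with $\Delta=5,8$ are treated in Proposition 4.2. The three cubic fields have narrow class number $1$, so $[1]$ is their only unimodular lattice of rank $1$.

For $\Delta=49$ and $\Delta=169$, the assumptions of §3.3 hold. In the first case, $I_3$ is alone in its genus [8]. In the second, let $\psi$ be a cubic character modulo $13$. The generalized Bernoulli numbers satisfy $|B_{1,\chi_4\psi}|^2=12$ and $|B_{2,\psi}|^2=16$. Thus $L(0,\chi)=6$ and $\zeta_K(-1)=-\frac13$. By (2), we have $m_2=\frac38$ and $m_3=\frac7{48}$, so Lemma 3.3 applies.

Now let $\Delta\in\{12,24,148\}$. There is a single prime $\mathfrak p$ above $2$, and its norm is $2$. Let $L$ be ternary and unimodular. Tensoring with $\bigwedge^3L$, we may assume that $\bigwedge^3L\cong[1]$. By reciprocity, $L$ then lies on the space of $I_3$.

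We may even assume that $L$ agrees with $I_3$ away from $\mathfrak p$. For $\Delta=148$, this follows from [8]. For the quadratic fields it follows from strong approximation [6, §104], because the space is isotropic at $\mathfrak p$ and $\mathcal O[\frac12]$ has trivial narrow class group. By Lemma 2.1, it remains to find a family of decomposable lattices which contains $I_3$ and is closed under neighbors.

A singular class $v$ of a binary unimodular lattice $M$ determines a *triangle*, consisting of the three unimodular lattices containing $M_v$. Modulo $\mathfrak p^2$, each of them represents only $0$ and one value, its *label*. For $a\in M\setminus M_v$, the labels are $a^2$, $(v/\varpi)^2$ and $(a+v/\varpi)^2$, so their sum is $2/\varpi$. A lattice with nonzero label lies in only one triangle.

In the quadratic cases, take $\varpi=1+\sqrt3$ or $\varpi=2+\sqrt6$. The unimodular lattices of rank $1$ are $[1]$ and $P=[2/\varpi^2]$. Modulo $\mathfrak p^2$, the lattice $P$ represents $1+\varpi$ if $\Delta=12$, and $1$ if $\Delta=24$.

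For these two fields, $(3)=\mathfrak q^2$, and the unimodular lattice $H=A_2+\mathfrak qA_2^\vee$ has label $0$. A rotation of order $3$ permutes its three triangles. Its neighbor along a root contains $P$, and so does the neighbor of $I_2$ along $(1,1)$. Comparing determinants, we obtain the triangles below, which also define $G$ and $G'$.

| $\Delta$ | triangle | labels |
|---|---|---|
| 12 | $I_2,\ P\oplus P,\ H$ | $1,\ 1+\varpi,\ 0$ |
| 24 | $I_2,\ P\oplus P,\ G$ | $1,\ 1,\ \varpi$ |
| 24 | $[1]\oplus P,\ H,\ G'$ | $1,\ 0,\ 1+\varpi$ |
| 148 | $I_2,\ G,\ G'$ | $1,\ \varpi,\ 1+\varpi$ |

For each field, let $\mathcal B$ consist of the decomposable binary unimodular lattices and the lattices in its rows. This set is closed under neighbors.

Consider $Q\oplus M$, with $Q$ unimodular of rank $1$ and $M\in\mathcal B$. It has no singular vector with full support. Indeed, a sum of three units is a unit at $\mathfrak p$, and $H,G,G'$ do not represent the norm of a generator of $Q$ modulo $\mathfrak p^2$. Every neighbor therefore retains a component of rank $1$, and again has the form $Q\oplus M$ with $M\in\mathcal B$. ∎

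## 4. Lattices of higher rank

We construct the required lattices in §4.1, verify the remaining exceptions in §4.2, and conclude in §4.3.

### 4.1. Existence

**Proposition 4.1.** *Let $K\ne\mathbb Q$ and $n\ge4$. Then $(K,n)$ is not exceptional, unless $n=5$ and $\Delta\in\{5,8\}$.*

*Proof.* Lemma 2.5 settles $n=4$. Let $n\ge5$ and $\mathfrak p\mid2$.

*Case 1: $(2)\ne\mathfrak p,\mathfrak p^2$.* Choose $\lambda\in\mathfrak p^2\setminus2\mathcal O$. The vectors
$$w,\qquad e_2-e_3,\qquad w+e_2-e_3,\qquad 2e_1$$
of $M(\lambda)$ lie outside $\mathfrak pM(\lambda)$, and their norms are $1,2,3,4$ modulo $\mathfrak p^2$. So $I_{n-4}\oplus M(\lambda)$ has a singular vector with full support, and Corollary 2.3 applies.

*Case 2: $(2)=\mathfrak p^2$.* Again it suffices to find a singular vector with full support in a lattice representing $1$. If $n$ is even or $d>2$, use $I_n$: there are $n$ nonzero residues modulo $\mathfrak p$ with sum zero.

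Let $n$ be odd and $d=2$. The norm map $L/\mathfrak pL\to\mathcal O/2$ is additive, so every ternary unimodular lattice has a singular vector. If $\Delta\notin\{8,12,24\}$, use $I_{n-3}\oplus M$, where $M$ is an indecomposable ternary lattice provided by Proposition 3.2.

For the other three fields, note that $M(\varpi)$ represents $1+\varpi$ modulo $2$, and use the following lattices:

- $I_{n-4}\oplus(P\otimes M(\varpi))$ if $\Delta=12$;
- $I_{n-4}\oplus G\oplus G'$ if $\Delta=24$;
- $I_{n-6}\oplus G\oplus M(\sqrt2)$ if $\Delta=8$ and $n\ge7$.

In the last item, $G$ has Gram matrix $\left(\begin{smallmatrix}2+\sqrt2&1\\1&2-\sqrt2\end{smallmatrix}\right)$. The binary summands are indecomposable because they do not represent $1$ modulo $2$. In each item, the complement of the first summand has a vector with full support and norm $1$ modulo $2$, as required.

*Case 3: $(2)=\mathfrak p$.* We apply Corollary 2.4(a). For $n=2k$ or $n=2k+3$, take respectively
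$$(a_1,a_1,\dots,a_k,a_k)\quad\text{or}\quad(a_1,a_1,\dots,a_k,a_k,1,y,1+y),$$
with all entries nonzero in $\mathcal O/2=\mathbb F_{2^d}$. The first vector is singular if $\sum a_i=0$ in this field, and the second is singular if $(\sum a_i)^2=1+y+y^2$. These conditions can be met if $k\ge2$. They can also be met if $k=1$ and $d\geq3$, by choosing $y\notin\mathbb F_4$.

There remains $n=5$, $d=2$, $\Delta\ne5$. Choose $\omega\in\mathcal O$ with $1+\omega+\omega^2\equiv0\bmod16$. The neighbor $M$ of $I_3$ along $v_0=(1,\omega,\omega^2)$ is indecomposable by Corollary 2.4(b). It contains $y=\mathbf 1+\frac12v_0+2e_1$, and $y^2\equiv1\bmod4$. Thus $(1,\omega,\omega^2y)$ is a singular vector with full support in $L=I_2\oplus M$.

Suppose that the corresponding neighbor decomposes, and apply Proposition 2.2 to the first basis vector of $I_2$. Alternative (b) would give $\omega\equiv1\bmod2$, which is false. Alternative (a) would give $4=y_1^2+y_2^2+m^2$, where $y_1,y_2$ are nonzero and incongruent modulo $2$, and $0\ne m\in M$. At most one summand equals $1$. Since $\sqrt5\notin K$, this contradicts Siegel's bound. ∎

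### 4.2. The fields $\mathbb Q(\sqrt5)$ and $\mathbb Q(\sqrt2)$

We use the classical passage to a trace form (cf. [9]).

**Proposition 4.2.** *If $\Delta\in\{5,8\}$, then every unimodular lattice $L$ of rank $3$ or $5$ represents $1$.*

*Proof.* Let $\delta=(5+\sqrt5)/2$ or $\delta=4+2\sqrt2$, a totally positive generator of the different. With the form $\langle x,y\rangle=\operatorname{Tr}(x\cdot y/\delta)$, the group $L$ is a unimodular $\mathbb Z$-lattice of rank $6$ or $10$. By [4], it is $\mathbb Z^6$, $\mathbb Z^{10}$ or $\mathbb Z^2\oplus E_8$.

Let $\langle x,x\rangle=1$. If $\Delta=5$, then $x^2\in\{1,\phi^2\}$, and we are done. If $\Delta=8$, then $x^2\in\{1,\,2+\sqrt2,\,(1+\sqrt2)^2\}$. Suppose that only $2+\sqrt2$ occurs. Multiplication by $\sqrt2$ is then a symmetric operator $T$ with $T^2=2$ and $\langle Tx,x\rangle=0$ for every such $x$.

On $\mathbb Z^6$ or $\mathbb Z^{10}$, the matrix of $T$ is a signed adjacency matrix of a union of cycles. Since $T^2$ is diagonal, every cycle has length $4$. This is impossible with $6$ or $10$ vertices.

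On $\mathbb Zx_1\oplus\mathbb Zx_2\oplus E_8$, the vectors $Tx_1$ and $Tx_2$ are orthogonal roots of $E_8$. Choose a root $y\in E_8$ with $\langle y,Tx_1\rangle=1$ and $\langle y,Tx_2\rangle=0$. Then $Ty-x_1$ is a vector of norm $3$ in the even lattice $E_8$, a contradiction. ∎

### 4.3. Proofs of the main results

*Proof of Theorem 1.2.* For $n=3$, combine Propositions 3.1, 3.2, 3.6 and 3.7. For $n\ge4$, combine Propositions 4.1 and 4.2. ∎

*Proof of Addendum 1.3.* It suffices to arrange $\bigwedge^nL\cong[1]$. For even $n$, the lattices constructed above lie on the space of $I_n$, so this holds already. For odd $n$, replace $L$ by $L\otimes\bigwedge^nL$. ∎

*Proof of Corollary 1.5.* Compare polarizations on $X^n$ with the product polarization. The Rosati involution is trivial on $\mathcal O$, so principal polarizations correspond to totally positive definite symmetric matrices $S\in\mathrm{GL}_n(\mathcal O)$. The polarized variety decomposes exactly when $M_n(\mathcal O)$ contains an idempotent other than $0,1$ which is self-adjoint for $S$. This says that the lattice with Gram matrix $S$ decomposes. Now apply Theorem 1.2 and Addendum 1.3. ∎
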